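\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title{A Short Proof of the Weak Simplex Conjecture\\
and Its Equality Cases\\
\Large Interpolation with a Moving Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why is the regular simplex the only best arrangement of $m$ equal-energy
signals in white Gaussian noise? The reason is an orthant inequality. If a
correlation matrix $R\ne I$ satisfies $R\succeq\ones\ones^\T/m$, then a
centered Gaussian vector with covariance $R$ stays below any common threshold
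with strictly greater probability than $m$ independent standard Gaussians do.
Mulgund proved the weak inequality in 2026. Su, Yang, Xu and I, and
independently Mulgund, made it strict. This paper gives a short proof of both
facts at once. We join $I$ to $R$ by a line segment and let the thresholds
move, at a quadratic cost, while their sum stays fixed. The smallest penalized
probability increases strictly along the segment, as one differentiation
shows. Beyond calculus the proof needs only the log-concavity of Gaussian
distribution functions. It uses no product inequality, correlation inequality,
central limit theorem or induction on the dimension. Singular matrices need no
separate treatment. The uniqueness statements for decoding and for mean width
follow.
\end{abstract}

\section{Introduction}

The Weak Simplex Conjecture says that $n+1$ equally likely signals of equal
energy are decoded most reliably in white Gaussian noise when they form a
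regular simplex. It goes back to a remark of Shannon in a 1950 paper of Rice
\cite{Rice1950}. Balakrishnan obtained local and asymptotic results
\cite{Balakrishnan1961}. Its geometric relative is the Simplex Mean Width
Conjecture, which Kabluchko, Litvak and Zaporozhets studied as a problem about
expected Gaussian maxima \cite{KLZ17}.

Both conjectures were settled in 2026. Mulgund derived them from a comparison
of Gaussian lower-orthant probabilities \cite{Mulgund2026}. Su, Yang, Xu and I
showed that the comparison is strict at every threshold unless the coordinates
are independent \cite[Thm.~1]{SYXI2026}. Mulgund found the same refinement
independently and included it in a revision of \cite{Mulgund2026}. This strict
comparison is Theorem~\ref{thm:threshold} below.

These proofs have three layers. A variational problem first turns the
half-line indicators into centered truncated exponentials. A product
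inequality for centered log-concave functions is then applied to them. That
inequality is proved by repeated self-convolution and the central limit
theorem, or deduced from a forward--reverse Brascamp--Lieb theorem
\cite{MNT2026}. Finally a strict form of the \v{S}id\'ak--Khatri inequality is
inserted into the first self-convolution. The product inequality is closely
related to the centered Gaussian correlation inequality of Nakamura and Tsuji
\cite{NT2025}, which Courtade has recently proved by coupling F\"ollmer
processes \cite{Courtade2026}.

Two later papers prove stronger theorems that imply
Theorem~\ref{thm:threshold}. Mulgund compared an arbitrary unit-variance
Gaussian maximum directly with that of the simplex \cite{Mulgund2026b}. He
uses induction on the dimension, first-order conditions at a singular
minimizing covariance, a dilation identity and an aggregation of row
inequalities. Jin, Li, Tan and Wang proved the spherical cap conjecture
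\cite{JLTW2026}. They compare adjacent facets of an extremal configuration in
a projective chart, by means of the critical Borell--Brascamp--Lieb
inequality. We do not recover these two theorems.

This paper proves Theorem~\ref{thm:threshold} directly, without assuming the
weak inequality. Let $F_t$ be the distribution function of
$N(0,(1-t)I+tR)$. The argument consists in showing that
\begin{equation}\label{eq:q-intro}
q(t)=\min_{z_1+\dots+z_{n+1}=0}\;
\exp\Bigl\{\frac{\|z\|^2}{2(1-t)}\Bigr\}\,F_t(c\ones+z),\qquad 0\le t<1,
\end{equation}
is strictly increasing. The value $q(0)$ is the orthant probability for
independent coordinates, and $q(t)\le F_t(c\ones)$. At a minimizing $z$ the
logarithmic derivative in $t$ is a sum of two terms. One is a quadratic form
that is nonnegative by the hypothesis on $R$. The other is positive by
Lemma~\ref{lem:row}, which rests on the fact that a log-concave function of
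one variable has a nonincreasing logarithmic derivative.

The method has several antecedents. Differentiation along a segment of
covariances is due to Plackett and Slepian \cite{Plackett1954,Slepian1962}.
\v{S}id\'ak showed that the probability of a symmetric rectangle grows when
the correlations in one row are scaled up \cite{Sidak1968}, and Jogdeo gave a
short proof \cite{Jogdeo1970}. Lemma~\ref{lem:row} is a one-sided counterpart
in which the probability is replaced by its logarithm. Conditioning on one
coordinate and using log-concavity in place of symmetry also underlies the
inequality of Szarek and Werner \cite{SW1999}. The idea of adjusting the
thresholds by an optimization is Mulgund's \cite{Mulgund2026}, with a
different functional. Row sums of mixed derivatives and a joint-minimum
argument appear in \cite{Mulgund2026b}, where the minimum is over covariances.
The penalty in \eqref{eq:q-intro} is the one in the Hopf--Lax formula for
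Hamilton--Jacobi equations. What we add is the monotonicity of
\eqref{eq:q-intro} and its derivation from Lemma~\ref{lem:row}.

Section~II recalls how decoding and mean width lead to Gaussian maxima. The
results are stated in Section~III and the classical tools in Section~IV.
Section~V and Section~\ref{ssec:main} contain the proof of
Theorem~\ref{thm:threshold}. The rest of Section~VI deduces its consequences,
and Section~VII comments on the scope of the method.

\section{Channel Model and Two Translations}

Throughout, $n\ge1$ and $m=n+1$. The two formulas of this section are
standard. They serve only for the consequences of Theorem~\ref{thm:threshold}.

\subsection{From coding to Gaussian maxima}

Let $x_1,\dots,x_m\in\R^d$ be unit vectors with Gram matrix $G$, and let
$\lambda>0$. A uniformly chosen message $i$ produces the output
$Y=\lambda x_i+Z$ with $Z\sim N(0,I_d)$. Relative to the law of $Z$, the
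output has density $\exp\{\lambda\langle y,x_i\rangle-\lambda^2/2\}$. An
optimal decoder picks the largest of these densities. Its success probability
is therefore
\begin{equation}\label{eq:pc}
P_c(G;\lambda)=\frac{e^{-\lambda^2/2}}{m}\,\E e^{\lambda\max_i\xi_i},
\qquad \xi\sim N(0,G).
\end{equation}

\subsection{From Gaussian maxima to mean width}

The mean width $w(K)$ of a convex body $K\subset\R^n$ is twice the spherical
average of its support function. The length and the direction of
$Z\sim N(0,I_n)$ are independent. For $K=\mathrm{conv}\{y_1,\dots,y_m\}$ this
gives
\begin{equation}\label{eq:width}
\E\max_i\langle Z,y_i\rangle=\tfrac12\,w(K)\,\E\|Z\| .
\end{equation}

\section{Main Results}

Write $\phi$ and $\Phi$ for the density and distribution function of $N(0,1)$,
$\ones\in\R^m$ for the all-ones vector and $J=\ones\ones^\T$. Inequalities
between vectors are coordinatewise. A correlation matrix is a positive
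semidefinite matrix with unit diagonal, and it may be singular. The vertices
of a regular $n$-simplex centered at the origin with circumradius one have
Gram matrix $G_\Delta=(mI-J)/n$. The four statements below are those of
\cite{SYXI2026}. The new contribution is the proof of the first.

\begin{theorem}[Strict orthant comparison]\label{thm:threshold}
Suppose that the $m\times m$ correlation matrix $R$ satisfies $R\succeq J/m$
and $R\ne I$. Then $X\sim N(0,R)$ obeys
\[
\Prob\{X\le c\ones\}>\Phi(c)^m\qquad\text{for all }c\in\R .
\]
Hence, among correlation matrices $R\succeq J/m$, equality at a single
threshold characterizes $R=I$.
\end{theorem}

\begin{theorem}[Strict moment comparison]\label{thm:mgf}
Suppose that $G\ne G_\Delta$ is an $m\times m$ correlation matrix. Then
$\xi\sim N(0,G)$ and $\xi^\Delta\sim N(0,G_\Delta)$ obey
\[
\E e^{\lambda\max_i\xi_i}<\E e^{\lambda\max_i\xi_i^\Delta}
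\quad\text{for all }\lambda>0,
\qquad
\E\max_i\xi_i<\E\max_i\xi_i^\Delta .
\]
\end{theorem}

\begin{theorem}[Optimal codes]\label{thm:coding}
Let there be $m$ equally likely messages.
\begin{enumerate}
\item[(a)] Fix $\lambda>0$. Unit signals in $\R^d$ are decoded correctly with
probability at most $P_c(G_\Delta;\lambda)$. An optimal decoder reaches this
value exactly when the signals form a regular $n$-simplex centered at the
origin. This cannot happen if $d<n$.
\item[(b)] Let the codewords be sequences $c_i\in\ell_2$ with
$\|c_i\|^2\le E$, where $E>0$, sent without feedback in independent
$N(0,\sigma^2)$ noise with $\sigma>0$. The best success probability is
$P_c(G_\Delta;\sqrt E/\sigma)$. The codebooks that reach it are exactly those
with Gram matrix $EG_\Delta$. They satisfy $\|c_i\|^2=E$ and $\sum_ic_i=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Simplices of largest mean width]\label{cor:width}
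The simplices of largest mean width in the closed unit ball of $\R^n$ are
exactly the regular simplices inscribed in the unit sphere.
\end{corollary}

\subsection{A worked example}

A symmetric case shows where \eqref{eq:q-intro} comes from. Put
$a=\nabla\log F_t$. Identity \eqref{eq:heat} below expresses
$2\,\partial_t\log F_t$ as $a^\T(R-I)a$ plus a term that is positive by
Lemma~\ref{lem:row}. Suppose that $R$ is invariant under a transitive group of
coordinate permutations, as happens for phase-shift keying. At the point
$c\ones$ the gradient $a$ is then a multiple of $\ones$. The hypothesis
$R\succeq J/m$ gives $\ones^\T(R-I)\ones\ge0$. Thus $F_t(c\ones)$ itself
increases strictly.

Without symmetry the hypothesis gives only $a^\T(R-I)a\ge-\|\Pi a\|^2$, where
$\Pi=I-J/m$ is the orthogonal projection onto $\ones^\perp$. The penalty in
\eqref{eq:q-intro} is chosen so that its derivative in $t$ makes up exactly
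this amount. The general proof does not use the example.

\section{Quoted Inputs}

The proof of Theorem~\ref{thm:threshold} quotes one theorem.

\begin{proposition}[Pr\'ekopa \cite{Prekopa1973}]\label{prop:prekopa}
If $f\colon\R^k\times\R^l\to[0,\infty)$ is log-concave and integrable in its
first variable, then $y\mapsto\int f(x,y)\,dx$ is log-concave.
\end{proposition}

We need only the case $f(x,y)=p(x)\ones_{\{x\le y\}}$ with $p$ a Gaussian
density. It says that a nondegenerate Gaussian distribution function is
log-concave.

We also recall Plackett's identity \cite{Plackett1954}, with its proof. Let
$R$ be an $m\times m$ correlation matrix. For $0\le t<1$ the matrix
\[
S_t=(1-t)I+tR
\]
is a positive definite correlation matrix. Let $p_t$ be the density of
$N(0,S_t)$ and let $F_t(y)=\int_{x\le0}p_t(x+y)\,dx$ be its distribution
function. Every derivative of the integrand has Gaussian decay in $x$, locally
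uniformly in $(t,y)$. Hence $F_t(y)$ is positive and smooth on
$[0,1)\times\R^m$, and we may differentiate under the integral. The Fourier
transform $e^{-\theta^\T S_t\theta/2}$ of $p_t$ has logarithmic $t$-derivative
$-\frac12\sum_{i\ne j}R_{ij}\theta_i\theta_j$, the sum running over ordered
pairs. Therefore
$2\,\partial_tp_t=\sum_{i\ne j}R_{ij}\partial_i\partial_jp_t$, and $F_t$
satisfies the same equation. Dividing by $F_t$ gives
\begin{equation}\label{eq:heat}
2\,\partial_t\log F_t
=\sum_{i\ne j}R_{ij}\,\partial_i\partial_j\log F_t+a^\T(R-I)a,
\qquad a=\nabla\log F_t .
\end{equation}

\section{Two Elementary Inequalities}

The first inequality gives the sign of the sum in \eqref{eq:heat}. The second
bounds the function minimized in \eqref{eq:q-intro} from below. Neither uses
the hypothesis $R\succeq J/m$.

\subsection{A strict inequality for one row of correlations}

\begin{lemma}\label{lem:row}
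Let $S$ be a positive definite $m\times m$ correlation matrix and let $F$ be
the distribution function of $N(0,S)$. If row $i$ of $S$ has a nonzero
off-diagonal entry, then
\[
\sum_{j\ne i}S_{ij}\,\partial_i\partial_j\log F(y)>0
\qquad\text{for all }y\in\R^m .
\]
\end{lemma}

\begin{proof}
We may take $i=1$. Put $b=(S_{1j})_{j\ge2}\ne0$ and
$D=\sum_{j\ge2}b_j\partial_j$. The claim is that $\partial_1D\log F>0$.

Let $V\sim N(0,S)$. The vector $W=(V_j-b_jV_1)_{j\ge2}$ is a nondegenerate
Gaussian vector independent of $V_1$. Conditioning on $V_1$ gives
\[
F(y)=\int_{-\infty}^{y_1}g(x)\phi(x)\,dx,\qquad
g(x)=\Prob\{W_j\le y_j-b_jx\ \text{ for all }j\ge2\}.
\]
The function $g$ is positive and smooth, with bounded first derivatives in $x$
and in the parameters $y_2,\dots,y_m$. It is the restriction of a Gaussian
distribution function to a line. By Proposition~\ref{prop:prekopa},
$\ell=g'/g$ is nonincreasing. The chain rule gives $Dg=-g'=-\ell g$, so
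\[
\partial_1F=g(y_1)\phi(y_1),\qquad
DF=-\int_{-\infty}^{y_1}\ell g\phi\,dx,\qquad
\partial_1DF=-\ell(y_1)g(y_1)\phi(y_1).
\]
Since $F^2\,\partial_1D\log F=F\,\partial_1DF-\partial_1F\,DF$, we obtain
\begin{equation}\label{eq:row}
F^2\,\partial_1D\log F
=g(y_1)\phi(y_1)\int_{-\infty}^{y_1}
\bigl(\ell(x)-\ell(y_1)\bigr)g(x)\phi(x)\,dx\ \ge\ 0 .
\end{equation}

Suppose that the integral vanishes. Then $\ell$ is constant on
$(-\infty,y_1]$, and there $g(x)=Ce^{\kappa x}$ with $C>0$ and $\kappa\in\R$.
If some $b_j<0$, then $g(x)\le\Prob\{W_j\le y_j-b_jx\}$ decays faster than
every exponential as $x\to-\infty$, a contradiction. Otherwise $b\ge0$ and
$b\ne0$, so $g$ is strictly decreasing. Then $\kappa<0$ and $g(x)\to\infty$ as
$x\to-\infty$, which contradicts $g\le1$.
\end{proof}

\subsection{A lower bound for the penalized probability}

Fix $c\in\R$ and let $H=\{z\in\R^m:\sum_iz_i=0\}$. Define
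\[
Q(t,z)=\exp\Bigl\{\frac{\|z\|^2}{2(1-t)}\Bigr\}\,F_t(c\ones+z),
\qquad 0\le t<1,\ z\in H .
\]

\begin{lemma}\label{lem:lower}
For all $z\in H$ we have $Q(0,z)\ge\Phi(c)^m$. For each $\tau\in[0,1)$ there
is $C_\tau>0$ such that $Q(t,z)\ge C_\tau e^{\|z\|}$ on $[0,\tau]\times H$.
\end{lemma}

\begin{proof}
We have $S_t\succeq(1-t)I$. The eigenvalues of $S_t$ have average one, so
$\det S_t\le1$. Hence $p_t(x)\ge(2\pi)^{-m/2}e^{-\|x\|^2/(2(1-t))}$. Inserting
this in $F_t(c\ones+z)=\int_{x\le c\ones}p_t(x+z)\,dx$ yields
\begin{equation}\label{eq:lower}
Q(t,z)\ge(2\pi)^{-m/2}\int_{x\le c\ones}
\exp\Bigl\{-\frac{\|x\|^2+2\langle x,z\rangle}{2(1-t)}\Bigr\}\,dx .
\end{equation}
For $t=0$ use $e^{-\langle x,z\rangle}\ge1-\langle x,z\rangle$. The constant
term contributes $\Phi(c)^m$. The linear term contributes zero, because all
coordinates $x_i$ have the same Gaussian integral over the orthant and
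$\sum_iz_i=0$.

For the second bound choose a unit vector $u$ with $z=\|z\|u$. Restrict
\eqref{eq:lower} to the ball of radius one about $(c-3)\ones-2u$. On this ball
$x\le c\ones$, $\langle x,z\rangle\le-\|z\|$ and $\|x\|\le|c-3|\sqrt m+3$.
Since $1-\tau\le1-t\le1$, the bound follows.
\end{proof}

\section{Proofs of the Main Results}

The first subsection completes the new argument. The deductions after it
follow \cite{Mulgund2026,SYXI2026} and are included to keep the paper
self-contained.

\subsection{Theorem~\ref{thm:threshold}}\label{ssec:main}

By Lemma~\ref{lem:lower} the minimum $q(t)=\min_{z\in H}Q(t,z)$ is attained
for each $t\in[0,1)$, and $q(0)\ge\Phi(c)^m$.

Let $0<t<1$, let $z$ minimize $Q(t,\cdot)$ on $H$, and put
$a=\nabla\log F_t(c\ones+z)$. The gradient of $\log Q(t,\cdot)$ along $H$
vanishes at $z$. With $\Pi=I-J/m$ the orthogonal projection onto $H$, this
says that $z/(1-t)=-\Pi a$. Consequently
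\[
\partial_t\,\frac{\|z\|^2}{1-t}=\frac{\|z\|^2}{(1-t)^2}
=\|\Pi a\|^2=a^\T(I-J/m)a ,
\]
where $\partial_t$ is taken with $z$ fixed. Adding this to \eqref{eq:heat}
gives
\begin{equation}\label{eq:key}
2\,\partial_t\log Q(t,z)
=\sum_{i\ne j}R_{ij}\,\partial_i\partial_j\log F_t(c\ones+z)
+a^\T(R-J/m)a\ >\ 0 .
\end{equation}
Indeed, the quadratic form is nonnegative by hypothesis. In the sum,
$R_{ij}=(S_t)_{ij}/t$. Each row with a nonzero off-diagonal entry therefore
contributes a positive amount by Lemma~\ref{lem:row}. Such a row exists
because $R\ne I$, and the other rows contribute zero.

Now let $0\le s<\tau<1$. By continuity and Lemma~\ref{lem:lower}, $Q$ attains
its minimum on $[s,\tau]\times H$. No minimizer $(t,z)$ can have $t>s$, since
by \eqref{eq:key} a slightly smaller $t$ would give a smaller value. Hence
$q(s)<q(\tau)$. In particular,
\begin{equation}\label{eq:chain}
F_t(c\ones)=Q(t,0)\ge q(t)\ge q(1/2)>q(0)\ge\Phi(c)^m
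\qquad(1/2\le t<1).
\end{equation}

Finally, let $Z\sim N(0,I)$ be independent of $X$. The vector
$\sqrt t\,X+\sqrt{1-t}\,Z$ has distribution function $F_t$ and tends to $X$ as
$t\uparrow1$. Each $X_i$ is standard normal, so almost surely none equals $c$.
Dominated convergence gives $F_t(c\ones)\to\Prob\{X\le c\ones\}$. By
\eqref{eq:chain},
\[
\Prob\{X\le c\ones\}\ge q(1/2)>\Phi(c)^m .
\]
For $R=I$, equality holds at all thresholds by independence.
\hfill$\blacksquare$

\begin{remark}
Only the nonsingular laws $N(0,S_t)$ with $t<1$ are differentiated. The gap
$q(1/2)-q(0)$ is fixed before the limit $t\uparrow1$ is taken. For this reason
strictness holds for singular $R$ as well, including the case $|R_{ij}|=1$.
\end{remark}

\subsection{Theorem~\ref{thm:mgf}}

Put $\alpha=n/m$ and $X=\sqrt\alpha\,(\xi+B\ones)$, where $B\sim N(0,1/n)$ is
independent of $\xi$. The covariance $R=\alpha G+J/m$ of $X$ is a correlation
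matrix with $R\succeq J/m$. It equals $I$ exactly when $G=G_\Delta$. With
$M=\max_iX_i$,
\begin{equation}\label{eq:transfer}
\E e^{\lambda M/\sqrt\alpha}=e^{\lambda^2/(2n)}\,\E e^{\lambda\max_i\xi_i},
\qquad
\E M=\sqrt\alpha\;\E\max_i\xi_i .
\end{equation}
Let $M^\Delta$ be built from $\xi^\Delta$ in the same way. Its distribution
function is $\Phi^m$. For $\psi(c)=e^{\lambda c/\sqrt\alpha}$ and for
$\psi(c)=c$, both $\psi(M)$ and $\psi(M^\Delta)$ are integrable. Fubini's
theorem and Theorem~\ref{thm:threshold} give
\[
\E\psi(M^\Delta)-\E\psi(M)
=\int_\R\psi'(c)\bigl(\Prob\{M\le c\}-\Phi(c)^m\bigr)\,dc>0 .
\]
Both claims now follow from \eqref{eq:transfer}. \hfill$\blacksquare$

\subsection{Theorem~\ref{thm:coding}}

\paragraph{Equal energy}
By \eqref{eq:pc} and Theorem~\ref{thm:mgf},
$P_c(G;\lambda)\le P_c(G_\Delta;\lambda)$, with equality exactly when
$G=G_\Delta$. A Gram matrix determines its vectors up to an orthogonal map, so
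this condition describes the centered regular simplices. It requires
$d\ge\mathrm{rank}\,G_\Delta=n$.

\paragraph{Finite total energy}
We use the Cameron--Martin formula \cite[Sec.~2.4]{Bogachev1998}. Relative to
the law of the noise sequence, the output under message $i$ has density
\[
L_i=\exp\Bigl\{\eta_i-\frac{\|c_i\|^2}{2\sigma^2}\Bigr\},\qquad
\eta_i=\frac1{\sigma^2}\sum_kc_{i,k}Y_k .
\]
Under the noise law the series converge almost surely, and $\eta$ is centered
Gaussian with covariances $\langle c_i,c_j\rangle/\sigma^2$. The optimal
success probability is $m^{-1}\E\max_iL_i$ under that law.

Put $r_i=\sqrt{E-\|c_i\|^2}$ and let $B\sim N(0,1)$ be independent of $\eta$.
The factors $\exp\{r_iB/\sigma-r_i^2/(2\sigma^2)\}$ have mean one. Jensen's
inequality in $B$ gives
\[
\frac1m\,\E\max_iL_i
\le\frac1m\,\E\max_i\exp\Bigl\{\eta_i+\frac{r_iB}{\sigma}
-\frac{E}{2\sigma^2}\Bigr\}
=P_c(G;\sqrt E/\sigma),
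\]
where $G_{ij}=(\langle c_i,c_j\rangle+r_ir_j)/E$ defines a correlation matrix.
By Theorem~\ref{thm:mgf} the right side is at most
$P_c(G_\Delta;\sqrt E/\sigma)$, and equality forces $G=G_\Delta$. In that case
\begin{equation}\label{eq:slack}
0=E\,\ones^\T G\ones=\Bigl\|\sum_ic_i\Bigr\|^2+\Bigl(\sum_ir_i\Bigr)^2 .
\end{equation}
Thus $\sum_ic_i=0$, all $r_i$ vanish, and the codebook has Gram matrix
$EG_\Delta$. Conversely, for such a codebook both bounds are equalities.
\hfill$\blacksquare$

\subsection{Corollary~\ref{cor:width}}

Let the simplex have vertices $y_1,\dots,y_m$ and put
$r_i=\sqrt{1-\|y_i\|^2}$. Take independent $Z\sim N(0,I_n)$ and
$B\sim N(0,1)$. The variables $\xi_i=\langle Z,y_i\rangle+r_iB$ have unit
variance and covariances $G_{ij}=\langle y_i,y_j\rangle+r_ir_j$. Jensen's
inequality in $B$ and Theorem~\ref{thm:mgf} give
\[
\E\max_i\langle Z,y_i\rangle\le\E\max_i\xi_i\le\E\max_i\xi_i^\Delta .
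\]
By \eqref{eq:width} this is the mean-width bound, and inscribed regular
simplices attain it. Equality forces $G=G_\Delta$. As in \eqref{eq:slack}, all
$r_i$ then vanish. Hence the $y_i$ have Gram matrix $G_\Delta$.
\hfill$\blacksquare$

\section{Conclusion}

The optimality of the regular simplex and its uniqueness both come from
\eqref{eq:key}. Log-concavity makes the first term positive for every
correlation matrix other than the identity. The condition $R\succeq J/m$,
which describes the matrices that come from signal sets, is used once, to make
the second term nonnegative.

The argument starts from independent coordinates. This makes the velocity
$R-I$ proportional to the off-diagonal part of $S_t$, as Lemma~\ref{lem:row}
requires. A segment starting at $G_\Delta$ does not have this property in
general. We do not know whether a similar monotone quantity proves the
stronger comparisons of \cite{Mulgund2026b} and \cite{JLTW2026}.

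\end{document}
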